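\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\AKh}{\mathrm{AKh}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Crossing numbers of twist families via infinite braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the crossing number grows linearly in every nontrivial twist family of links, as Baker and Motegi expected. If a link in a solid torus has wrapping number $\eta$ and its annular Khovanov homology has top degree $k$, then $n$ full twists produce a link with crossing number between $k(k-1)|n|-C$ and $\eta(\eta-1)|n|+C$. We deduce the growth rate $\eta(\eta-1)$ conjectured by Baker and Motegi whenever the wrapping number exceeds the winding number by at most four, and in particular for all $\eta\le5$. The remaining cases are reduced to the categorified wrapping conjecture. We also replace the full twists by arbitrary positive braids that use each generator often enough.
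\end{abstract}

\maketitle

\section{Introduction}

A twist family is the sequence of links $K_n$ obtained from a link $K$ by inserting $n$ full twists into the strands passing through an unknotted circle. Two integers describe how $K$ sits in the complementary solid torus. The \emph{wrapping number} $\eta$ is the least number of points in which a meridian disc meets $K$, and the \emph{winding number} $\omega$ is the absolute value of the signed count. The family is \emph{nontrivial} if $\eta\ge2$.

A full twist on $\eta$ strands has $\eta(\eta-1)$ crossings, so the crossing number satisfies $c(K_n)\le\eta(\eta-1)|n|+O(1)$. For nontrivial families of knots, work of Kouno, Motegi and Shibuya \cite{KMS} implies that $c(K_n)$ is unbounded. Baker and Motegi \cite{BM2} raised the problem of showing that the growth is linear, and conjectured that
\begin{equation}\label{eq-BM}
\lim_{n\to\infty}c(K_n)/n=\eta(\eta-1).
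\end{equation}
They proved this when $\eta=\omega$, and when $\eta=2$ under an additional hypothesis. Their general lower bound comes from the Seifert genus, which is bounded if $\omega=0$ and grows too slowly to give \eqref{eq-BM} if $\omega<\eta$ (see \cite{BM1}).

Twisting has been studied from another direction in link homology. Rozansky \cite{Roz} proved that the Khovanov complexes of powers of the full twist converge to a categorified Jones--Wenzl projector. Islambouli and Willis \cite{IW} extended this to infinite positive braids in which every generator recurs, and Abel and Willis \cite{AW} treated colored $\mathfrak{sl}(N)$ and HOMFLY-PT homology. The idea in \cite{AW} is to resolve the crossings that do not belong to the twists and pull the resulting turnbacks or rungs through the twists. Comparing the crossings before and after this isotopy shows that the unwanted terms move far away in degree.

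Here we apply that idea to the crossings of $K$ itself, and measure the shift in a grading that bounds the crossing number. Let $k$ be the top annular degree of the annular Khovanov homology of $K$ over $\mathbb Z/2$. Our main result is as follows.

\begin{theorem}[See Corollaries \ref{cor-linear} and \ref{cor-BM}]\label{thm-intro}
Let $K_n$ be a nontrivial twist family. Then $k\ge2$, and there is a constant $C$ such that
\[
k(k-1)|n|-C\ \le\ c(K_n)\ \le\ \eta(\eta-1)|n|+C\qquad\text{for all }n\in\mathbb Z.
\]
In particular $c(K_n)$ grows linearly. If $\eta\le\omega+4$, which is automatic for $\eta\le5$, then $k=\eta$ and so
\[
c(K_n)=\eta(\eta-1)|n|+O(1).
\]
\end{theorem}

This settles the problem of linear growth. It does not prove \eqref{eq-BM} in full, since for $\eta\ge\omega+6$ we obtain \eqref{eq-BM} only when $k=\eta$. That equality is the categorified form, due to Grigsby, of the wrapping conjecture of Hoste and Przytycki \cite{HP}. It has been verified for various families \cite{HP,Mar,DZ}, and Theorem \ref{thm-intro} shows that it implies the conjecture of Baker and Motegi.

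The proof runs as follows. A nonzero class in $\Kh^{i,j}$ forces at least $j-3i-O(1)$ crossings in every diagram. After its turnbacks are pulled through the twists, a resolution of $K$ with $\ell$ essential circles contributes only in degrees $j-3i\le\ell(\ell-1)n+O(1)$. The contributions with $\ell>k$ cancel. For large $n$, those with $\ell<k$ are too far away to cancel an extremal class with $\ell=k$. Sorting a twisted link by the number of through-strands is familiar from the Jones polynomial \cite{CK1} and from the projectors of Cooper and Hogancamp \cite{CH}. The inequality $k\ge2$ is due to Xie and Zhang \cite{Xie,XZ}. The equality $k=\eta$ for $\eta\le\omega+4$ is proved here, using the spectral sequence of Grigsby and Wehrli \cite{GW1}.

The argument allows the solid torus to be knotted, so it also covers twisted satellites. When $k=\eta$, the twists may be replaced by much more general braids, as in \cite{IW,AW}.

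\begin{theorem}[See Theorem \ref{thm-braids}]
Let $T$ be an $(\eta,\eta)$-tangle whose annular closure has $k=\eta$. If a positive braid word $\beta$ is a product of sufficiently many words, each containing every generator, then the closure of $T\beta$ has crossing number $|\beta|+O(1)$. The constants depend only on $T$.
\end{theorem}

\subsection{Outline of paper}
Section 2 collects the facts about Khovanov homology, its annular version and full twists that we need. Section 3 states the main theorem, derives its corollaries and proves it. Section 4 compares $k$ with the wrapping number, and Section 5 treats positive braids.

\section{Background}

We work over $\FF=\mathbb Z/2$. The symbols $t$ and $q$ denote shifts in homological and quantum degree.

\subsection{Khovanov homology and crossing numbers}
For a diagram $D$ with $c(D)$ crossings, $\br D$ is the cube of resolutions with no overall shift \cite{BN}. A positive braid generator gives the complex $\mathrm{id}\to tq\,e$, where $e$ is a pair of turnbacks. A circle gives $\FF[x]/(x^2)$, with $1$ and $x$ in quantum degrees $1$ and $-1$. Suppose that $D$ represents an oriented link $L$ and has $c_+$ positive and $c_-$ negative crossings. Then the \emph{unshifted bidegree} $(u,v)$ of $H\br D$ corresponds to the bidegree
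\[
(i,j)=(u-c_-,\ v+c_+-2c_-)
\]
of $\Kh(L)$.

\begin{definition}
The \emph{weight} of a homogeneous class is
\begin{equation}\label{eq-weight}
j-3i=c(D)+v-3u.
\end{equation}
\end{definition}

The left side does not depend on the diagram, and the right side does not depend on the orientation. Thus an isotopy shifts $v-3u$ by exactly the number of crossings that it removes. This takes the place of the crossing count that computes shifts in \cite{AW}.

The next lemma is a standard consequence of the spanning tree model \cite{CK2,Weh}.

\begin{lemma}\label{lem-cross}
If $L$ has $\mu$ components and $\Kh^{i,j}(L)\ne0$, then every diagram of $L$ satisfies
\[
c_-\ge-i,\qquad c_+\ge j-2i-\mu .
\]
In particular $c(L)\ge j-3i-\mu$.
\end{lemma}

\begin{proof}
The first inequality says that $u\ge0$. Since $j-2i=v-2u+c_+$, the second follows from the K\"unneth formula once we know that $v-2u\le1$ on $H\br D$ for every connected diagram $D$. We prove this by induction on $c(D)$.

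If both smoothings $D_0,D_1$ of some crossing are connected, use the long exact sequence relating $\br D$ to $\br{D_0}$ and $tq\br{D_1}$. Otherwise every crossing is nugatory and $D$ represents the unknot. Then $(i,j)=(0,\pm1)$, so $v-2u=\pm1-c_+\le1$.
\end{proof}

\subsection{Annular Khovanov homology}
Let $A$ be an annulus and $V=A\times[0,1]$. Consider multicurves in $A$, and $\FF$-linear combinations of dotted cobordisms between them,modulo isotopy and Bar-Natan's local relations. A cobordism $\Sigma$ with $d$ dots has degree $\chi(\Sigma)-2d$. Let $\B$ be the category obtained by adjoining shifts, direct sums and direct summands, and keeping the morphisms of degree zero.

Write $z^\ell$ for $\ell$ parallel essential circles. By delooping, every multicurve is isomorphic to a sum of shifts of some $z^\ell$. The cobordisms from $z^\ell$ to $z^{\ell'}$ are spanned by the products of a circle with dotted crossingless matchings \cite{AF,Rus}. These have degree at most zero, with equality exactly when there are no dots. In particular the morphism spaces of $\B$ are finite dimensional, so $\B$ is a Krull--Schmidt category.

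A diagram $D$ in $A$ of a link $K\subset V$ gives a bounded complex $\br D$ over $\B$. Annular Khovanov homology $\AKh(K)$ is the homology of $\A\br D$, where $\A=\bigoplus_d\A_d$ is a graded functor from $\B$ to vector spaces \cite{APS,GLW}. The index $d$ is the \emph{annular degree}. The generators $1$ and $x$ have annular degrees $1$ and $-1$ on an essential circle, and $0$ on a trivial circle. Hence
\[
\dim\A_\ell(z^\ell)=1,\qquad \A_d(z^\ell)=0\quad\text{for }d>\ell .
\]

\begin{definition}
Let $k=k(K)$ be the largest annular degree in which $\AKh(K)$ is nonzero.
\end{definition}

We have $k\le\eta$ and $k\equiv\eta\equiv\omega\pmod 2$. The annular grading is symmetric about zero, and mirroring dualizes $\AKh$. So $K$ and its mirror image have the same $k$.

A \emph{meridional surface} is a connected, oriented, properly embedded surface in $V$ which is transverse to $K$ and bounded by one meridian. We write $g$ for its genus and $p$ for the number of points in which it meets $K$.

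\begin{theorem}[Xie \cite{Xie}, Xie--Zhang \cite{XZ}]\label{thm-XZ}
We have $k\ge\min(2g+p)$, where the minimum is over all meridional surfaces.
\end{theorem}

In those papers the coefficients are complex. The statement over $\FF$ follows from the universal coefficient theorem. A meridional surface has $p\ge\omega$, and it has $p\ge\eta$ if $g=0$. Therefore
\begin{equation}\label{eq-klow}
k\ge\min(\eta,\omega+2).
\end{equation}

\subsection{Homological algebra}
Let $\B_{<\ell}$ consist of the summands of sums of shifts of the $z^{\ell'}$ with $\ell'<\ell$.

\begin{lemma}\label{lem-Y}
There is a decomposition $z^\ell\cong Y_\ell\oplus X_\ell$ with $Y_\ell$ indecomposable, $X_\ell\in\B_{<\ell}$ and $\dim\A_\ell(Y_\ell)=1$. A non-invertible homogeneous endomorphism of $Y_\ell$ either has negative degree, or has degree zero and factors through an object of $\B_{<\ell}$. In both cases $\A_\ell$ sends it to zero.
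\end{lemma}

\begin{proof}
The functor $\A_\ell$ gives an algebra homomorphism $\epsilon\colon\mathrm{End}_\B(z^\ell)\to\FF$. Every undotted matching other than the identity factors through $z^{\ell-2}$. So $\ker\epsilon$ is spanned by these matchings, and its elements factor through $\B_{<\ell}$.

Write the identity as a sum of primitive orthogonal idempotents. Exactly one of them has $\epsilon=1$, and we let $Y_\ell$ be its image. The others lie in $\ker\epsilon$, so their images lie in $\B_{<\ell}$. The ring $\mathrm{End}_\B(Y_\ell)$ is local with maximal ideal $\ker\epsilon$. Finally, there are no endomorphisms of positive degree, and those of negative degree vanish on the one-dimensional graded space $\A_\ell(Y_\ell)$.
\end{proof}

By induction on $\ell$, every object of $\B$ is a sum of shifts of the $Y_\ell$. Gaussian elimination makes any bounded complex over $\B$ homotopy equivalent to a \emph{minimal} one. This means that no component of the differential between indecomposable summands is invertible.

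\begin{proposition}\label{prop-min}
Let $C^\bullet$ be a minimal complex homotopy equivalent to the annular complex of $K$. The largest $\ell$ such that a shift of $Y_\ell$ occurs in $C^\bullet$ is $k$.
\end{proposition}

\begin{proof}
Let $\ell$ be this largest index. Then $\A_d(C^\bullet)=0$ for $d>\ell$. By Lemma \ref{lem-Y}, the complex $\A_\ell(C^\bullet)$ is nonzero and has zero differential.
\end{proof}

\subsection{Full twists}\label{subsec-twists}
Fix an embedding $\phi_0\colon V\to\RR^3$, possibly knotted. Let $\phi_n$ be the embedding which first performs $n$ right-handed full twists along a meridian disc and then applies $\phi_0$. Put $K_n=\phi_n(K)$. The twist families of the introduction arise when $\phi_0$ is unknotted. From now on $O(1)$ denotes a quantity bounded independently of $n$.

Fix a diagram of the core of $\phi_0(V)$ whose blackboard framing is the framing given by $\phi_0$. The link $Z_{\ell,n}=\phi_n(z^\ell)$ has a \emph{standard diagram}, made of $\ell$ parallel copies of this diagram with $n$ full twists inserted. For $n\ge0$ it has $\ell(\ell-1)n+O(1)$ crossings. If $\phi_0$ is the standard embedding, then $Z_{\ell,n}$ is the torus link $T(\ell,\ell n)$.

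Color the complement of a multicurve $\Gamma\subset A$ in checkerboard fashion, with the outer boundary white, and orient $\Gamma$ as the boundary of the black part. The same rule orients every cobordism. Define
\[
\F_n(\Gamma)=\Kh(\phi_n(\Gamma)).
\]
Applying $\phi_n$ at each time turns a dotted cobordism of multicurves into an oriented dotted link cobordism in $\RR^3\times[0,1]$. Khovanov homology over $\FF$ is functorial for such cobordisms and respects the local relations \cite{Jac,BN}. Hence $\F_n$ extends to an additive functor from $\B$ to bigraded vector spaces. A cobordism of degree $d$ acts with bidegree $(0,d)$.

The checkerboard orientation on $z^\ell$ alternates. In a full twist any two strands cross twice. So for $n\ge0$ the number of negative crossings in the standard diagram of $Z_{\ell,n}$ is
\begin{equation}\label{eq-a}
a_\ell=2n\lfloor\ell/2\rfloor\lceil\ell/2\rceil+O(1).
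\end{equation}

\begin{lemma}\label{lem-twist}
Fix $\ell$ and let $n\ge0$.
\begin{enumerate}
\item Every class in $\F_n(z^\ell)$ has weight at most $\ell(\ell-1)n+O(1)$.
\item Let $\xi_{\ell,n}\in\F_n(z^\ell)$ be a nonzero homogeneous class of least homological degree, and of least quantum degree among such classes. Then $\xi_{\ell,n}$ has homological degree $-a_\ell+O(1)$ and weight $\ell(\ell-1)n+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Lemma \ref{lem-cross} applied to the standard diagram.

For (2) it is enough to show that the unshifted bidegree $(u,v)$ of $\xi_{\ell,n}$ in the standard diagram is bounded. This bidegree does not depend on the orientation, so we orient all strands in parallel. The diagram then has $c_-=O(1)$. Every oriented link has nonzero Khovanov homology in homological degree zero, by \cite{Lee} and the universal coefficient theorem. Hence $0\le u\le c_-$.

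The all-$0$ resolution of the twists is the identity tangle, so the all-$0$ resolution of the diagram does not depend on $n$. Changing one smoothing changes the number of circles by one. Thus only boundedly many circles occur in homological degree $u$, and $v=O(1)$.
\end{proof}

\section{Main results}

We first state the main theorem and deduce the crossing number bounds. The proof of the theorem occupies \S\ref{subsec-proof}.

\subsection{Main theorem and corollaries}
Let $K\subset V$ be an oriented link, with $\eta$, $\omega$ and $k$ as above. Write $K$ as the annular closure of an $(\eta,\eta)$-tangle diagram $T$. Let $D_n$ be the diagram of $K_n$ obtained by inserting $T$ next to the twists in the standard diagram of $Z_{\eta,n}$. For $n\ge0$,
\begin{equation}\label{eq-Dn}
c(D_n)=\eta(\eta-1)n+O(1),\qquad c_-(D_n)=\tfrac12(\eta^2-\omega^2)n+O(1).
\end{equation}

\begin{theorem}\label{thm-main}
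Suppose that $k\ge2$. For all large $n$, the homology $\Kh(K_n)$ is nonzero in a bidegree $(i,j)$ with
\[
i=-\tfrac12(k^2-\omega^2)n+O(1),\qquad j-3i=k(k-1)n+O(1).
\]
Moreover, every class in $\Kh(K_n)$ has weight at most $k(k-1)n+O(1)$.
\end{theorem}

\begin{corollary}\label{cor-linear}
If $\eta\ge2$, then $k\ge2$ and there is a constant $C$ such that
\[
k(k-1)|n|-C\le c(K_n)\le\eta(\eta-1)|n|+C\qquad\text{for all }n\in\mathbb Z.
\]
For $n\ge0$, every diagram of $K_n$ satisfies
\[
c_-\ge\tfrac12(k^2-\omega^2)n-C,\qquad c_+\ge\left(\tfrac12(k^2+\omega^2)-k\right)n-C.
\]
\end{corollary}

\begin{proof}
We have $k\ge2$ by \eqref{eq-klow}. For large positive $n$, apply Lemma \ref{lem-cross} to the class in Theorem \ref{thm-main}, and use \eqref{eq-Dn} for the upper bound. For large negative $n$, pass to the mirror image, which has the same $k$. The finitely many remaining values of $n$ are absorbed by $C$.
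\end{proof}

\begin{corollary}\label{cor-BM}
If $k=\eta$, then $c(K_n)=\eta(\eta-1)|n|+O(1)$. This applies in each of the following cases.
\begin{enumerate}
\item Every meridional surface has $4g+p\ge\eta$. In particular it applies if $\eta\le\omega+4$.
\item The Kauffman bracket of $K$ in the skein module of $V$ has degree $\eta$.
\item In some annular diagram of $K$, the all-$0$ resolution has $\eta$ essential circles and no crossing joins one of its circles to itself.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is Corollary \ref{cor-linear} if $\eta\ge2$, and follows from the upper bound if $\eta\le1$. Case (1) is Theorem \ref{thm-cover} below. In case (2), the graded Euler characteristic of $\AKh(K)$ is nonzero in annular degree $\eta$. In case (3), labelling every circle of the all-$0$ resolution by $x$ gives a nonzero homology class of annular degree $-\eta$.
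\end{proof}

\begin{corollary}
The following are equivalent: \emph{(a)} $\eta=\omega$; \emph{(b)} for infinitely many $n>0$, the links $K_n$ have diagrams with a uniformly bounded number of negative crossings.
\end{corollary}

\begin{proof}
If $\eta=\omega$, use the diagrams $D_n$. If $\eta>\omega$, then $k\ge\omega+2$ by \eqref{eq-klow}. Corollary \ref{cor-linear} then gives $c_-\ge2(\omega+1)n-C$.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec-proof}
Throughout, $n\ge0$. Fix a minimal complex $C^\bullet$ as in Proposition \ref{prop-min}, built from the annular closure of $T$. It does not depend on $n$. There are three steps.
\begin{enumerate}
\item We resolve only the crossings of $T$ and pull the turnbacks through the twists. This gives a spectral sequence whose second page is the homology of $\F_n(C^\bullet)$.
\item We use Lemma \ref{lem-twist} to separate the summands $Y_k$ from the other summands of $C^\bullet$.
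\item We check that the class $\xi_{k,n}$, placed in a lowest copy of $Y_k$, survives.
\end{enumerate}

\begin{lemma}\label{lem-ss}
There is a spectral sequence converging to $H\br{D_n}$ with $E_2=H(\F_n(C^\bullet))$. Consider a class of $\F_n(X)$ with homological degree $h$ and weight $w$, placed in a summand $q^bX$ of $C^r$. In $\br{D_n}$ it has
\[
u=r+h+a_\eta,\qquad\text{weight}=w+c(T)+b-3r .
\]
The differential $d_s$ changes $(r,h)$ by $(s,1-s)$ and lowers the weight by $3$.
\end{lemma}

\begin{proof}
Filter $\br{D_n}$ by the number $r$ of $1$-smoothings among the crossings of $T$. The first page is the sum of the homologies of the diagrams obtained by resolving $T$, and $d_1$ is a sum of saddle maps.

Let $\Gamma\subset A$ be the annular closure of a resolution of $T$. The corresponding diagram represents $\phi_n(\Gamma)$. Outside $T$, the checkerboard orientation of $\Gamma$ alternates across the $\eta$ strands, in a way that does not depend on the resolution. So all these diagrams have $a_\eta$ negative crossings, and they all have the same number of positive crossings.

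It follows that $(E_1,d_1)$ is the result of applying $\F_n$ to the annular complex of $K$, up to one overall shift. That complex is homotopy equivalent to $C^\bullet$, and $\F_n$ is additive. This identifies $E_2$. The degree formulas follow from \eqref{eq-weight}. Each $d_s$ raises $u$ by one and preserves $v$, so it lowers the weight by $3$.
\end{proof}

\begin{remark}
The isomorphism between $\Gamma$ and a sum of shifts of $z^\ell$ is where the turnbacks are pulled through the twists. This isotopy removes $(\eta(\eta-1)-\ell(\ell-1))n+O(1)$ crossings. The next lemma records the resulting gap.
\end{remark}

\begin{lemma}\label{lem-gap}
Let $k\ge2$, and fix $X\in\B_{<k}$ and a constant $M$. For large $n$, the weight of $\xi_{k,n}$ exceeds the weight of every class in $\F_n(X)$ by more than $M$. In particular $\xi_{k,n}\in\F_n(Y_k)$ for large $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-twist}, the weights in $\F_n(X)$ are at most $(k-1)(k-2)n+O(1)$, while $\xi_{k,n}$ has weight $k(k-1)n+O(1)$. The difference is $2(k-1)n+O(1)$, which tends to infinity. For the last assertion take $X=X_k$.
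\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-min}, only the $Y_\ell$ with $\ell\le k$ occur in $C^\bullet$. Lemmas \ref{lem-twist} and \ref{lem-ss} therefore give the upper bound on weights.

Let $r_0$ be the least degree in which a shift of $Y_k$ occurs in $C^\bullet$, and choose such a summand $q^bY_k\subset C^{r_0}$. Let $\xi$ be the class $\xi_{k,n}$ in this summand. Write $h_0$ for its degree $h$, and $w_0$ for its weight in $\br{D_n}$.

The complex $C^\bullet$ has finitely many summands. By Lemma \ref{lem-gap}, for large $n$ every class of $\F_n(C^\bullet)$ of weight at least $w_0-3$ lies in the shifts of $\F_n(Y_k)$. By the choice of $r_0$ and of $\xi_{k,n}$,
\begin{equation}\label{eq-corner}
\text{every class of weight at least $w_0-3$ has $r\ge r_0$ and $h\ge h_0$.}
\end{equation}

We claim that $\xi$ is a cycle in $\F_n(C^\bullet)$. Its image has weight $w_0-3$, so we need only consider the components of the differential that lead to shifts of $Y_k$. These are non-invertible, so Lemma \ref{lem-Y} leaves two cases.
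\begin{itemize}
\item A component of negative degree preserves $h$ and lowers the quantum degree in $\F_n(Y_k)$. It kills $\xi_{k,n}$ by the choice of that class.
\item A component of degree zero factors through a fixed object of $\B_{<k}$. It kills $\xi_{k,n}$ for large $n$ by Lemma \ref{lem-gap}.
\end{itemize}

For $s\ge2$, the class $d_s\xi$ has weight $w_0-3$ and $h<h_0$, so it vanishes by \eqref{eq-corner}. A class mapping to $\xi$ under any differential would have weight $w_0+3$ and $r<r_0$, and \eqref{eq-corner} excludes this too. Hence $\xi$ survives to a nonzero class in $\Kh(K_n)$.

Its weight is $k(k-1)n+O(1)$. Since $k\equiv\eta\pmod2$, equation \eqref{eq-a} gives
\[
u=a_\eta-a_k+O(1)=\tfrac12(\eta^2-k^2)n+O(1).
\]
Subtracting $c_-(D_n)$, as given in \eqref{eq-Dn}, yields the stated value of $i$.
\end{proof}

\section{Wrapping numbers and double branched covers}

Theorem \ref{thm-XZ} gives $k=\eta$ when $\eta\le\omega+2$. Passing to the double branched cover doubles the contribution of the genus.

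\begin{theorem}\label{thm-cover}
If every meridional surface satisfies $4g+p\ge\eta$, then $k=\eta$. In particular $k=\eta$ whenever $\eta\le\omega+4$.
\end{theorem}

The second assertion follows from the first, since $p\ge\eta$ if $g=0$, and $4g+p\ge4+\omega$ otherwise. For $\eta\le1$ the theorem holds by parity, so we assume $\eta\ge2$.

\subsection{Sutured Floer homology}
Cut $V$ along a meridian disc that meets $K$ in $\eta$ points. This gives a tangle $T$ in the ball $D^2\times[0,1]$. Let $M$ be the double cover of the ball branched along $T$, and let $\tau$ be the covering involution.

The preimage of $\partial D^2\times[0,1]$ consists of one or two annuli, which make $M$ a balanced sutured manifold. The surfaces $R_\pm$ are the preimages of the top and bottom discs. They are connected, and $\chi(R_\pm)=2-\eta$. We use the following results, all with coefficients in $\FF$.
\begin{enumerate}
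\item There is a spectral sequence from the sutured Khovanov homology of the mirror image of $T$ to $SFH(M)$ \cite{GW1}. The sutured Khovanov homology of $T$ is the part of $\AKh(K)$ in annular degree $\eta$ \cite{GW2}.
\item A taut balanced sutured manifold has nonzero $SFH$ \cite{Ju2}.
\item For a closed oriented $3$-manifold $N$ we have $SFH(M'\#N)\cong SFH(M')\otimes\widehat{HF}(N)$ \cite{Ju1}, and $\widehat{HF}(N)\ne0$ (see \cite{AL}).
\end{enumerate}

\subsection{Equivariant surfaces}
Call a compact, oriented, properly embedded surface $S\subset M$ \emph{spanning} if it has no closed components and its boundary consists of one core of each annulus, oriented like $\partial R_+$. The next lemma is an equivariant cut-and-paste argument, in the spirit of Edmonds' work on periodic knots \cite{Ed}.

\begin{lemma}\label{lem-span}
Under the hypothesis of Theorem \ref{thm-cover}, every spanning surface satisfies $\chi(S)\le2-\eta$.
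\end{lemma}

\begin{proof}
Consider the spanning surfaces of maximal Euler characteristic. We may take $\partial S$ to be the graph of a generic height function on the preimage of $\partial D^2$, and $S$ to be transverse to $\tau S$ and to the fixed set of $\tau$. Near a fixed point on $S$, we may assume there are coordinates in which
\[
\tau(x_1,x_2,x_3)=(-x_1,-x_2,x_3),\qquad S=\{x_3=x_1\}.
\]
Among all such surfaces, choose $S$ so that $S\cap\tau S$ has as few closed curves as possible.

\emph{No closed curve of $S\cap\tau S$ bounds a disc in $S$ whose interior misses $\tau S$.} Suppose that $\gamma$ bounds such a disc $E$. The interior of $\tau E$ misses $S$, so we can surger $S$ along $\tau E$. This raises $\chi$ by $2$ and creates at most one closed component, which we discard. The result is a spanning surface $S'$ with $\chi(S')\ge\chi(S)$.

If $\tau\gamma\ne\gamma$, then $E$ and $\tau E$ are disjoint. The curves $\gamma$ and $\tau\gamma$ disappear from the intersection, and no new curves appear.

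If $\tau\gamma=\gamma$, the discarded component is the sphere $E\cup\tau E$, and $S'$ is $(S\smallsetminus E)\cup\tau E$ pushed off $\tau S$. The four half-sheets along $\gamma$ occur in the cyclic order
\[
E,\quad \tau E,\quad S\smallsetminus E,\quad \tau S\smallsetminus\tau E .
\]
The surface $S'$ rounds the corner between the second and third, while $\tau S'$ rounds the opposite corner. Again $\gamma$ disappears and nothing new appears. Both cases contradict the choice of $S$, which proves the claim. By symmetry, the claim also holds for discs in $\tau S$.

Now give $\tau S$ the orientation carried over from $S$, and let $S^*$ be the oriented cut-and-paste sum of $S$ and $\tau S$. We can form it equivariantly. In the coordinates above it is $x_3^2=x_1^2+\varepsilon$, so it is transverse to the fixed set. We have $\chi(S^*)=2\chi(S)$. A sphere component of $S^*$ would be assembled from pieces of $S$ and $\tau S$ glued along circles, and one of those pieces would be a disc. By the claim, $S^*$ has no sphere components.

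The quotient $F=S^*/\tau$ is an oriented surface in the ball, transverse to $T$. Its boundary consists of two parallel, coherently oriented meridians. Every component of $F$ separates the ball, so these two curves lie on different components $F_1$ and $F_2$. Both are meridional surfaces. If $F_m$ has genus $g_m$ and meets $T$ in $p_m$ points, then its preimage has Euler characteristic
\[
2(1-2g_m)-p_m\le2-\eta .
\]
The other components of $S^*$ are closed and are not spheres. Hence $2\chi(S)=\chi(S^*)\le2(2-\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cover}]
Since $\partial M$ is connected, we can write $M=M'\#N$ with $M'$ irreducible and $N$ closed. A surface in $M'$ can be moved off the connected sum ball, so Lemma \ref{lem-span} also holds in $M'$.

Compressing $R_\pm$ and discarding any closed component would give a spanning surface with $\chi>2-\eta$. So $R_\pm$ is incompressible. Next take any surface with boundary in the annuli that represents the relative homology class of $R_+$. Cap off its trivial boundary circles, and join adjacent oppositely oriented boundary circles by annuli. This does not increase the Thurston norm, and it leaves a spanning surface together with closed components. By Lemma \ref{lem-span}, the norm is at least $\eta-2$, which is the norm of $R_\pm$.

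Thus $M'$ is taut. Results (2) and (3) give $SFH(M)\ne0$, and (1) then gives $k=\eta$.
\end{proof}

\section{Arbitrary positive braids}

We now replace the twists by positive braids on $m$ strands. Say that a positive word has $y$ \emph{passes} if it is a concatenation of $y$ words, each of which contains all of $\sigma_1,\dots,\sigma_{m-1}$. Passes play the role of the diagonals in \cite{IW,AW}. An infinite word is complete in the sense of those papers exactly when its initial segments have arbitrarily many passes. A hat denotes the usual closure of a tangle in $\RR^3$.

\begin{theorem}\label{thm-braids}
Let $m\ge2$, and let $T$ be an $(m,m)$-tangle diagram whose annular closure has $k=m$. There is a constant $C$ such that
\[
|\beta|-C\le c(\widehat{T\beta})\le|\beta|+c(T)
\]
for every positive word $\beta$ with at least $c(T)+2$ passes.
\end{theorem}

We use a version of the estimate of Islambouli and Willis \cite{IW}, and include a proof.

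\begin{lemma}\label{lem-pass}
Let $e$ be a crossingless $(m,m)$-matching other than the identity. If $\beta$ has $y$ passes, then $H\br{\widehat{e\beta}}$ vanishes in homological degrees less than $y$.
\end{lemma}

\begin{proof}
We use induction on $y$, the case of no condition on $\beta$ being $y=0$. On the side facing $\beta$, the matching $e$ has a turnback joining adjacent points $a$ and $a+1$. Write $\beta=\beta'\sigma_a\beta''$, where the displayed letter lies in the first pass. Both $\beta''$ and $\sigma_a\beta''$ have $y-1$ passes.

Resolve the crossings of $\beta'$. The all-$0$ resolution gives $e\sigma_a\beta''$, in which $\sigma_a$ forms a kink. Its complex is homotopy equivalent to $tq^2\br{e\beta''}$. Every other resolution is shifted by at least one in homological degree. After delooping, it gives copies of $e'\sigma_a\beta''$, where $e'$ is again a matching other than the identity. By induction, all of these terms contribute only in degrees at least $y$.
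\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-braids}]
The upper bound is clear. Simplify the tangle complex of $T$ to a minimal complex $C^\bullet$ of crossingless matchings. It lies in degrees $0,\dots,c(T)$. The annular closure of a matching other than the identity has fewer than $m$ essential circles, so it contributes nothing in annular degree $m$. Since $k=m$, the identity matching occurs in $C^\bullet$. Let $r_0\le c(T)$ be the least degree in which it occurs.

There is a spectral sequence from $\bigoplus_rH\br{\widehat{C^r\beta}}$ to $H\br{\widehat{T\beta}}$. By Lemma \ref{lem-pass}, only the copies of the identity contribute in total degrees at most $r_0+1$. In one copy of the identity in degree $r_0$, take the class $\xi\in H\br{\widehat\beta}$ that labels all $m$ circles of the all-$0$ resolution by $x$. It is a cycle because every crossing of $\beta$ joins two different circles. It is nonzero because it has homological degree zero.

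By minimality, the components of the differential between copies of the identity are sums of dotted cobordisms, and these kill $\xi$. Higher differentials would send $\xi$ to negative homological degrees of $H\br{\widehat\beta}$, which vanish. The first page is zero in total degree less than $r_0$. Hence $\xi$ survives.

The unshifted bidegree of $\xi$ does not depend on $\beta$, so by \eqref{eq-weight} its weight is $|\beta|$ plus a constant. The number of components of $\widehat{T\beta}$ is bounded in terms of $T$. Lemma \ref{lem-cross} now gives the lower bound.
\end{proof}

\begin{thebibliography}{GW10b}

\bibitem[AF07]{AF} M. Asaeda and C. Frohman, \emph{A note on the Bar-Natan skein module}, Internat. J. Math. 18 (2007).

\bibitem[AL19]{AL} A. Alishahi and R. Lipshitz, \emph{Bordered Floer homology and incompressible tangles}, Ann. Inst. Fourier 69 (2019).

\bibitem[APS04]{APS} M. Asaeda, J. Przytycki and A. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. 4 (2004).

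\bibitem[AW19]{AW} M. Abel and M. Willis, \emph{Colored Khovanov-Rozansky homology for infinite braids}, Algebr. Geom. Topol. 19 (2019); arXiv:1709.06666.

\bibitem[BM19]{BM1} K. Baker and K. Motegi, \emph{Seifert vs.\ slice genera of knots in twist families and a braid axis conjecture}, Proc. London Math. Soc. 119 (2019).

\bibitem[BM24]{BM2} K. Baker and K. Motegi, \emph{The stable crossing number of a twist family of knots}, preprint (2024).

\bibitem[BN05]{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005).

\bibitem[CH15]{CH} B. Cooper and M. Hogancamp, \emph{An exceptional collection for Khovanov homology}, Algebr. Geom. Topol. 15 (2015).

\bibitem[CK05]{CK1} A. Champanerkar and I. Kofman, \emph{On the Mahler measure of Jones polynomials under twisting}, Algebr. Geom. Topol. 5 (2005).

\bibitem[CK09]{CK2} A. Champanerkar and I. Kofman, \emph{Spanning trees and Khovanov homology}, Proc. Amer. Math. Soc. 137 (2009).

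\bibitem[DZ25]{DZ} B. Daniels and M. Zhang, \emph{On the categorified wrapping number conjecture}, preprint (2025).

\bibitem[Edm84]{Ed} A. Edmonds, \emph{Least area Seifert surfaces and periodic knots}, Topology Appl. 18 (1984).

\bibitem[GLW18]{GLW} J. E. Grigsby, A. Licata and S. Wehrli, \emph{Annular Khovanov homology and knotted Schur--Weyl representations}, Compos. Math. 154 (2018).

\bibitem[GW10a]{GW1} J. E. Grigsby and S. Wehrli, \emph{On the colored Jones polynomial, sutured Floer homology, and knot Floer homology}, Adv. Math. 223 (2010).

\bibitem[GW10b]{GW2} J. E. Grigsby and S. Wehrli, \emph{Khovanov homology, sutured Floer homology and annular links}, Algebr. Geom. Topol. 10 (2010).

\bibitem[HP95]{HP} J. Hoste and J. Przytycki, \emph{The $(2,\infty)$-skein module of Whitehead manifolds}, J. Knot Theory Ramifications 4 (1995).

\bibitem[IW18]{IW} G. Islambouli and M. Willis, \emph{The Khovanov homology of infinite braids}, Quantum Topol. 9 (2018); arXiv:1610.04582.

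\bibitem[Jac04]{Jac} M. Jacobsson, \emph{An invariant of link cobordisms from Khovanov homology}, Algebr. Geom. Topol. 4 (2004).

\bibitem[Juh06]{Ju1} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. 6 (2006).

\bibitem[Juh08]{Ju2} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. 12 (2008).

\bibitem[KMS92]{KMS} M. Kouno, K. Motegi and T. Shibuya, \emph{Twisting and knot types}, J. Math. Soc. Japan 44 (1992).

\bibitem[Lee05]{Lee} E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. 197 (2005).

\bibitem[Mar23]{Mar} G. Martin, \emph{Annular Khovanov homology and meridional disks}, J. Knot Theory Ramifications 32 (2023).

\bibitem[Roz14]{Roz} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones--Wenzl projector}, Fund. Math. 225 (2014); arXiv:1005.3266.

\bibitem[Rus09]{Rus} H. Russell, \emph{The Bar-Natan skein module of the solid torus and the homology of $(n,n)$ Springer varieties}, Geom. Dedicata 142 (2009).

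\bibitem[Weh08]{Weh} S. Wehrli, \emph{A spanning tree model for Khovanov homology}, J. Knot Theory Ramifications 17 (2008).

\bibitem[Xie21]{Xie} Y. Xie, \emph{Instantons and annular Khovanov homology}, Adv. Math. 388 (2021).

\bibitem[XZ19]{XZ} Y. Xie and B. Zhang, \emph{Instanton Floer homology for sutured manifolds with tangles}, preprint (2019).

\end{thebibliography}

\end{document}
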